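\documentclass[reprint,aps,pra,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\E}{E}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Optimal scaling of anomalous boson bunching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Partially distinguishable photons can bunch into a set of output modes more often than indistinguishable ones. A recent framework traces this anomaly to the total indistinguishability of the postselected photons [arXiv:2607.19499], but it does not tell how large the effect can be or which interferometers display it. Here, we answer both questions at the exponential scale. We prove that no internal state of $n$ photons, product or entangled, enhances the bunching probability by more than $e^{\gamma n}\approx 1.78^n$, where $\gamma$ is Euler's constant, and that product states reach this rate. For two output modes, where the known enhancements were linear in $n$, the optimum is $(e/2)^{n+o(n)}$ and requires polarization only. More generally, we find the optimal rate for any fixed numbers of output and internal modes, and show that Haar-random interferometers attain it with probability tending to one. We also give an eigenvalue test that separates exponential from polynomially bounded anomalies. In mathematical terms, $e^{\gamma n}$ is the optimal exponential correction to both the Bapat--Sunder and the permanent-on-top conjectures.
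\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Two identical photons meeting at a balanced beam splitter always leave it together, and any mismatch between their internal states makes this outcome less likely. This is the Hong--Ou--Mandel effect~\cite{HOM}, on which the use of bunching as a witness of indistinguishability is based. For larger interferometers, Shchesnovich proposed to monitor the probability that all photons are detected in a subset of the output modes~\cite{Shch16}. Among independent photons, identical ones would always maximize this multimode bunching probability if an inequality on matrix permanents conjectured by Bapat and Sunder~\cite{BS85} were true.

Drury disproved this inequality~\cite{Drury}, and Seron, Novo, and Cerf turned his counterexample into a seven-photon experiment in which unequal polarizations raise a two-mode bunching probability by about $7\%$~\cite{Seron}. Such \emph{anomalous bunching} was later found for nearly indistinguishable photons~\cite{Nearly} and for time delays~\cite{Delays}. Entangled internal states, which are related to the permanent-on-top conjecture, produce a similar effect with five photons~\cite{POTfalse,Entangled}. Recently, Pioge, Novo, and Cerf showed that bunching is governed by the \emph{total indistinguishability} of the photons, in which spatial and internal overlaps enter on an equal footing, and that one violation of the Bapat--Sunder inequality gives rise to four different physical anomalies~\cite{Unified}. Their framework identifies the quantity to be maximized. It does not provide the value of the maximum or the states that reach it, and a criterion for the occurrence of the anomaly is left there as an open problem.

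In the present work, we determine the exponential growth rate of the anomaly with the photon number $n$. The largest possible enhancement over indistinguishable photons is $e^{\gamma n-o(n)}$, where $\gamma\approx0.577$ is Euler's constant. With $d$ output modes and $r$ internal modes, $\gamma$ is replaced by $\gamma_{\min(d,r)}$, where
\begin{equation}
\label{eq:gammad}
\gamma_d=\sum_{j=1}^{d-1}\frac1j-\ln d .
\end{equation}
These rates are the same for product and entangled states. They also require no fine tuning of the interferometer, since a Haar-random one reaches them.

After recalling the setting and the known bounds in Sec.~\ref{sec:setting}, we show in Sec.~\ref{sec:likelihood} that maximizing the total indistinguishability amounts to a maximum-likelihood problem for a single density matrix. The upper and lower bounds are derived in Sec.~\ref{sec:size} and combined in Theorem~\ref{thm:main}, which is our main result. Sec.~\ref{sec:consequences} presents a criterion for exponential anomalies and the consequences for the four facets of Ref.~\cite{Unified}.

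\section{MULTIMODE BOSON BUNCHING}
\label{sec:setting}

\subsection{Preliminaries}

One photon enters each of the first $n$ modes of an $m$-mode interferometer $U$, which does not act on the internal degrees of freedom. We are interested in the probability $P_\kappa$ of finding all photons in a set $\kappa$ of $d=|\kappa|$ output modes. Following Ref.~\cite{Unified}, we attach to the $i$th photon the subnormalized spatial state
\begin{equation}
\ket{s_i}=\sum_{k\in\kappa}U_{k,i}\ket{k}\in\mathbb{C}^d ,
\end{equation}
and we set $H_{i,j}=\braket{s_i}{s_j}$. All the $\ket{s_i}$ are assumed to be nonzero, since $P_\kappa$ vanishes otherwise. For independent photons with internal states $\ket{\phi_i}$, one has~\cite{Shch16,Unified}
\begin{equation}
\label{eq:Pprod}
P_\kappa=\perm(H\odot S^{\rm int})=P^{\rm cl}_\kappa\,\perm(S^\kappa\odot S^{\rm int}).
\end{equation}
Here, $\odot$ is the entrywise product, $S^{\rm int}_{i,j}=\braket{\phi_i}{\phi_j}$, $S^\kappa$ is the Gram matrix of the normalized vectors $\ket{\hat s_i}\propto\ket{s_i}$, and $P^{\rm cl}_\kappa=\prod_iH_{i,i}$. The total indistinguishability is $\perm(S^\kappa\odot S^{\rm int})/n!$.

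We also allow for entangled internal states. If the internal space has dimension $r$ and the photons carry the normalized state $\ket{C}\in(\mathbb{C}^r)^{\otimes n}$, then
\begin{equation}
\label{eq:Pgen}
P_\kappa=n!\,\big\|\Pi\ket{s}\ket{C}\big\|^2,\qquad \ket{s}=\ket{s_1}\cdots\ket{s_n},
\end{equation}
where $\Pi$ projects onto the symmetric subspace of $(\mathbb{C}^d\otimes\mathbb{C}^r)^{\otimes n}$. Indeed, $n$ creation operators acting on the vacuum produce $\sqrt{n!}\,\Pi$ times the tensor product of their mode vectors, and Eq.~\eqref{eq:Pgen} follows by linearity. Upper bounds for pure states extend to mixtures by averaging.

Indistinguishable photons bunch with probability $\perm(H)$, so the anomaly is measured by the \emph{violation ratio}
\begin{equation}
R=\frac{P_\kappa}{\perm(H)} .
\end{equation}
This ratio does not change when the $\ket{s_i}$ are rescaled. Since any contraction is a block of a unitary matrix, every family of nonzero vectors in $\mathbb{C}^d$ is realized, up to rescaling, by some interferometer. We write $\mathcal{R}(n,d,r)$ for the supremum of $R$ over all interferometers and internal states with given $n$, $d$, and $r$, and $\mathcal{R}(n)$ for its supremum over $d$ and $r$.

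A few standard facts will be used repeatedly. The symmetric subspace of $(\mathbb{C}^q)^{\otimes n}$ has dimension
\begin{equation}
D_q=\binom{n+q-1}{n}\le\min\Big\{(n+1)^{q-1},\Big(e+\frac{en}{q}\Big)^{q}\Big\},
\end{equation}
so that $\ln D_q=o(n)$ whenever $q=o(n)$. In terms of the digamma function $\psi$, we have $\gamma_d=\gamma+\psi(d)-\ln d$. This sequence increases from $\gamma_1=0$ to $\gamma$, with $\gamma-\gamma_d<1/d$. Finally, if $\ket{x}$ is a uniformly random unit vector in $\mathbb{C}^q$ and $\E$ denotes the average, then
\begin{equation}
\label{eq:logavg}
\E_x\ln|\braket{w}{x}|^2=\ln\braket{w}{w}-\ln q-\gamma_q
\end{equation}
for any nonzero $\ket{w}$.

\subsection{Known bounds on the violation ratio}

The Bapat--Sunder conjecture stated that $R\le1$ for product states. The permanent-on-top conjecture stated that $\perm(H)$ is the largest eigenvalue of the Schur power matrix $\pi(H)$, whose entries $\prod_iH_{\sigma(i),\tau(i)}$ are indexed by pairs of permutations. It is equivalent to $R\le1$ for all internal states~\cite{Shch16,POTfalse}.

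For two output modes, the best lower bounds that we know of are linear in $n$. They were obtained with product states in Ref.~\cite{Seron}, and with entangled states and a multiply occupied input mode in Ref.~\cite{Entangled}.\footnote{Our upper bounds also cover multiply occupied inputs. Some of the $\ket{s_i}$ are then repeated, and the same normalization factor divides $P_\kappa$ and $\perm(H)$.} Placing copies of a counterexample side by side gives an exponential growth, but $d$ is then proportional to $n$ and the base is small, e.g., about $1.01^n$ for Drury's matrices.

In the other direction, Anari, Gurvits, Oveis Gharan, and Saberi proved that $\lambda_{\max}(\pi(H))\le e^{(\gamma+1)n}\perm(H)$~\cite{AGGS}, which gives $R\le4.85^n$. The analysis of Yuan and Parrilo~\cite{YP} replaces $\gamma$ by $\gamma_d$ but retains an extra factor $n^n/n!\approx e^n$. Anari and Ebrahimnejad recently removed this factor in the problem of approximating $\perm(H)$~\cite{AE}. Their variational bound is an ingredient of our proof, although it concerns only the permanent itself. We also mention the recent proof of Chollet's conjecture~\cite{Chollet}, which gives $R\le\perm(S^{\rm int})$ for product states, a bound that can be as large as $n!$.

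\section{TOTAL INDISTINGUISHABILITY AS A LIKELIHOOD}
\label{sec:likelihood}

Let us regard the vectors $\ket{s_i}$ as the outcomes of $n$ measurements on a $d$-dimensional system. The likelihood of a density matrix $\rho$, and its maximum at bounded rank, are
\begin{equation}
L(\rho)=\prod_{i=1}^n\bra{s_i}\rho\ket{s_i},\qquad L_r=\max_{\operatorname{rank}\rho\le r}L(\rho).
\end{equation}
The pure-state likelihood $L_1$ is known to be related to $\perm(H)$, and the mixed-state likelihood serves as its convex relaxation in approximation algorithms~\cite{AGGS,YP,Meiburg}. Our starting point is that this relaxation is physically realized by partially distinguishable photons.

\begin{proposition}[Maximal bunching follows from maximal likelihood]
\label{prop:likelihood}
Every state with internal dimension $r$ satisfies
\begin{equation}
\label{eq:upperL}
P_\kappa\le D_{dr}\,n!\,L_r .
\end{equation}
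Conversely, let $\rho$ be a density matrix with $L(\rho)>0$ and with a purification $\ket{W}\in\mathbb{C}^d\otimes\mathbb{C}^r$. Then the product state defined by $\ket{\phi_i}\propto(\bra{s_i}\otimes\openone)\ket{W}$ satisfies
\begin{equation}
\label{eq:lowerL}
P_\kappa\ge n!\,L(\rho).
\end{equation}
\end{proposition}

\begin{proof}
For a unit vector $\ket{W}$ with spatial marginal $\rho_W$, the vector $(\bra{s_i}\otimes\openone)\ket{W}$ has squared norm $\bra{s_i}\rho_W\ket{s_i}$. The Cauchy--Schwarz inequality thus gives
\begin{equation}
\big|\bra{W}^{\otimes n}\ket{s}\ket{C}\big|^2\le L(\rho_W),
\end{equation}
with equality for the product state in the statement. Inserting $\Pi\ge(\ket{W}\bra{W})^{\otimes n}$ in Eq.~\eqref{eq:Pgen} proves Eq.~\eqref{eq:lowerL}. Inserting instead the identity $\Pi=D_{dr}\E_W(\ket{W}\bra{W})^{\otimes n}$, with $\ket{W}$ uniformly distributed~\cite{Harrow}, proves Eq.~\eqref{eq:upperL}, since $\rho_W$ has rank at most $r$.
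\end{proof}

For fixed $d$ and $r$, the highest total indistinguishability is therefore $L_r/P^{\rm cl}_\kappa$ up to a polynomial factor, and entanglement can improve on product states by no more than this factor. The case $r=1$ reads
\begin{equation}
\label{eq:pure}
n!\,L_1\le\perm(H)\le D_d\,n!\,L_1 .
\end{equation}
Eq.~\eqref{eq:lowerL} counts the events in which all photons end up in the single mode $\ket{W}$. A mode of this kind, which combines path and polarization, was used in Ref.~\cite{Seron} to explain the first example of the anomaly. In general, indistinguishable photons can only condense into a \emph{pure} spatial mode, whereas photons with an internal degree of freedom can condense into a mode whose spatial part is \emph{mixed}. An anomaly arises when a mixed state is sufficiently more likely than every pure state.

This advantage is limited by a rounding argument of Refs.~\cite{AGGS,YP}, which we recall. Write an optimal $\rho$ as $WW^\dagger$, where $W$ is a $d\times r$ matrix. Let $\ket{x}=W\ket{g}/\|W\ket{g}\|$, with $\ket{g}$ a uniformly random unit vector in $\mathbb{C}^r$. Concavity gives $\E_g\ln\|W\ket{g}\|^2\le-\ln r$. Together with Eq.~\eqref{eq:logavg}, this yields $\E_g\ln L(\ket{x}\bra{x})\ge\ln L_r-\gamma_rn$, hence $L_r\le e^{\gamma_rn}L_1$. Eqs.~\eqref{eq:upperL} and~\eqref{eq:pure} then imply
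\begin{equation}
\label{eq:rbound}
R\le D_{dr}\,e^{\gamma_rn}.
\end{equation}

\section{MAXIMAL SIZE OF THE ANOMALY}
\label{sec:size}

\subsection{No internal state enhances bunching by more than $e^{\gamma n}$}

The prefactor in Eq.~\eqref{eq:rbound} is exponentially large, or worse, when $dr$ is not small compared with $n$. A bound valid for all configurations requires a different argument. Consider the operator
\begin{equation}
\label{eq:M}
M=\sum_{\sigma\in S_n}\ket{s_{\sigma(1)}}\bra{s_{\sigma(1)}}\otimes\cdots\otimes\ket{s_{\sigma(n)}}\bra{s_{\sigma(n)}} .
\end{equation}
The Gram matrix of the $n!$ product vectors in this sum is $\pi(H)$, so that $\|M\|=\lambda_{\max}(\pi(H))$. If $P_\kappa>0$, let $\ket{\Psi}$ be the unit vector along $\Pi\ket{s}\ket{C}$. Since it is invariant under permutations of the photons,
\begin{align}
P_\kappa&=n!\,\big|\bra{\Psi}\big(\ket{s}\ket{C}\big)\big|^2\le n!\,\bra{\Psi}\big(\ket{s}\bra{s}\otimes\openone\big)\ket{\Psi}\nonumber\\
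&=\bra{\Psi}M\otimes\openone\ket{\Psi}\le\|M\|,
\label{eq:PM}
\end{align}
whatever the internal dimension. The key step is the following estimate, which is proven in Appendix~\ref{app:lemma} by adding the photons one at a time.

\begin{lemma}
\label{lem:det}
Let $t_1,\dots,t_n>0$ be such that the matrix $Y=\openone-\sum_it_i\ket{s_i}\bra{s_i}$ is positive definite. Then
\begin{equation}
\label{eq:det}
\|M\|\le\frac{1}{e^n\,t_1\cdots t_n\,\det Y}.
\end{equation}
\end{lemma}

In Appendix~\ref{app:perm}, we choose the $t_i$ and compare the right-hand side of Eq.~\eqref{eq:det} with $\perm(H)$. This leads to the following bounds.

\begin{proposition}[Universal limit on anomalous bunching]
\label{prop:upper}
For any interferometer, any set $\kappa$ of $d$ output modes, and any internal state, product or entangled,
\begin{equation}
\label{eq:dbound}
R\le\frac{\lambda_{\max}(\pi(H))}{\perm(H)}\le e^{\frac{1}{12d}}\sqrt{1+\frac nd}\;e^{\gamma_dn}.
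\end{equation}
Moreover, both ratios are at most $e^{\gamma n}$.
\end{proposition}

Combining Proposition~\ref{prop:upper} with Eq.~\eqref{eq:rbound}, we find that, uniformly in $r$,
\begin{equation}
\label{eq:upperall}
\ln R\le\gamma_{\min(d,r)}\,n+o(n)\qquad\text{if } d=o(n).
\end{equation}
For $r\ge d$, this is Eq.~\eqref{eq:dbound}. For $r<d$ and $r\le\sqrt{n/d}$, we have $dr\le\sqrt{nd}=o(n)$, and Eq.~\eqref{eq:rbound} applies. In the remaining case, $\gamma n\le\gamma_rn+n/r\le\gamma_rn+\sqrt{nd}$, and the bound $R\le e^{\gamma n}$ suffices.

\subsection{Random interferometers reach the optimal rate}

The rounding argument is tight when the $\ket{\hat s_i}$ are spread evenly over the unit sphere, as was observed in Ref.~\cite{AGGS} to test the accuracy of an approximation algorithm. Every pure state is then nearly orthogonal to some of the $\ket{\hat s_i}$, which lowers its likelihood, while the maximally mixed state suffers no such penalty. This suggests taking $U$ at random. We label the modes so that $\kappa=\{1,\dots,d\}$ and, for $r\le d$, prepare the photons in the \emph{conjugate states}
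\begin{equation}
\label{eq:conj}
\ket{\phi_i}\propto\sum_{k=1}^rU_{k,i}^*\ket{k}.
\end{equation}
These are the states of Proposition~\ref{prop:likelihood} for $\ket{W}=r^{-1/2}\sum_{k\le r}\ket{k}\ket{k}$. When $r=d$, the matrix $S^{\rm int}$ is the transpose of $S^\kappa$, as in Drury's example.

\begin{proposition}[Anomalous bunching is generic]
\label{prop:haar}
Let $U$ be Haar distributed on $m\ge n$ modes, let $2\le r\le d\le m$, and assume that $\ln D_d\le n$. Then the product state of Eq.~\eqref{eq:conj} satisfies
\begin{equation}
\label{eq:haar}
\E_U\ln R\ge\gamma_rn-3\sqrt{n\ln D_d}.
\end{equation}
If $d=o(n)$, then $n^{-1}\ln R-\gamma_r$ tends to zero in probability as $n\to\infty$, uniformly in $m$.
\end{proposition}

The proof is given in Appendix~\ref{app:haar}. Thus, for a large number of photons, almost every interferometer exhibits anomalous bunching in any prescribed pair of output modes. Only the polarizations have to be adapted to $U$, and Eq.~\eqref{eq:conj} specifies how. We can now state our main result, which is summarized in Table~\ref{tab:rates}.

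\begin{theorem}[Optimal scaling of anomalous bunching]
\label{thm:main}
The largest violation ratio of $n$ photons obeys
\begin{equation}
\label{eq:main1}
\gamma n-O\big(n^{2/3}\sqrt{\ln n}\big)\le\ln\mathcal{R}(n)\le\gamma n .
\end{equation}
For $d=o(n)$, and in particular for fixed $d$, and for any $r$,
\begin{equation}
\label{eq:main2}
\ln\mathcal{R}(n,d,r)=\gamma_{\min(d,r)}\,n+o(n).
\end{equation}
Both statements remain true if the photons are restricted to product states.
\end{theorem}

\begin{proof}
The upper bounds are Proposition~\ref{prop:upper} and Eq.~\eqref{eq:upperall}. The lower bound in Eq.~\eqref{eq:main2} is trivial if $\min(d,r)=1$. Otherwise, it follows from Eq.~\eqref{eq:haar} with $\min(d,r)$ internal modes, since some $U$ does at least as well as the average. For Eq.~\eqref{eq:main1}, take $r=d=\lceil n^{1/3}\rceil$ in Eq.~\eqref{eq:haar}, and use $\gamma_d\ge\gamma-n^{-1/3}$ and $\ln D_d\le n^{1/3}\ln(n+1)$.
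\end{proof}

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccccc}
$k=\min(d,r)$ & $1$ & $2$ & $3$ & $4$ & $\to\infty$\\
\hline
$e^{\gamma_k}$ & $1$ & $e/2$ & $e^{3/2}/3$ & $e^{11/6}/4$ & $e^{\gamma}$\\
Value & $1$ & $1.359$ & $1.494$ & $1.564$ & $1.781$\\
\end{tabular}
\end{ruledtabular}
\caption{Optimal enhancement per photon of the bunching probability in $d=o(n)$ output modes, for an internal space of dimension $r$. The last value bounds the enhancement per photon for all $n$, $d$, and $r$.}
\label{tab:rates}
\end{table}

In the language of matrices, Proposition~\ref{prop:upper} says that all $n\times n$ positive semidefinite matrices $A$ and $B$ satisfy
\begin{align}
\perm(A\odot B)&\le e^{\gamma n}\perm(A)\prod_{i=1}^nB_{i,i},\label{eq:BS}\\
\lambda_{\max}(\pi(A))&\le e^{\gamma n}\perm(A).
\end{align}
By Theorem~\ref{thm:main}, neither inequality holds for all $n$ with a smaller constant in place of $\gamma$.

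\section{Consequences for anomalous bunching}
\label{sec:consequences}

\subsection{An eigenvalue test separates exponential from polynomially bounded anomalies}

We now turn to a given interferometer. Let $\ket{x}$ be a pure state of maximal likelihood, and let $\lambda$ be the largest eigenvalue of the $d\times d$ matrix
\begin{equation}
K=\frac1n\sum_{i=1}^n\frac{\ket{s_i}\bra{s_i}}{|\braket{s_i}{x}|^2}.
\end{equation}
Since $\bra{x}K\ket{x}=1$, we have $\lambda\ge1$. The condition $\lambda=1$ is the usual optimality condition of maximum-likelihood tomography~\cite{Hradil,Glancy}.

\begin{proposition}[Criterion for exponential anomalies]
\label{prop:criterion}
Every internal state satisfies
\begin{equation}
\label{eq:test}
R\le\lambda^n\,(e+en/d)^d .
\end{equation}
If $\lambda>1$, then $L_2>L_1$. Furthermore, some product of polarization states satisfies $R\ge L_2/(D_dL_1)$.
\end{proposition}

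\begin{proof}
Apply Lemma~\ref{lem:det} with $1/t_i=\lambda(n+d)|\braket{s_i}{x}|^2$, for which $Y\ge\frac{d}{n+d}\openone$. This gives
\begin{equation}
P_\kappa\le\Big(1+\frac nd\Big)^{d}\lambda^n\Big(\frac{n+d}{e}\Big)^{n}L_1 .
\end{equation}
Eq.~\eqref{eq:test} follows from $[(n+d)/e]^n\le e^dn!$ and $n!\,L_1\le\perm(H)$. Next, let $\ket{y}$ be a unit eigenvector of $K$ with eigenvalue $\lambda$. The derivative of $\ln L\big((1-\epsilon)\ket{x}\bra{x}+\epsilon\ket{y}\bra{y}\big)$ at $\epsilon=0$ is $n(\lambda-1)$, so $\lambda>1$ implies $L_2>L_1$. The last claim follows from Eqs.~\eqref{eq:lowerL} and~\eqref{eq:pure}.
\end{proof}

The criterion becomes a dichotomy when a configuration is scaled up. Let us precede each occupied input of $U$ by a $q$-mode Fourier interferometer fed with $q$ photons, whose first output enters $U$ and whose other outputs lie outside $\kappa$. Each $\ket{s_i}$ is then replaced by $q$ copies of $\ket{s_i}/\sqrt q$. This leaves $\ket{x}$ and $\lambda$ unchanged and raises $L_2/L_1$ to the power $q$. If $\lambda=1$, no internal state makes $R$ grow faster than a polynomial in $q$. If $\lambda>1$, independent photons make it grow exponentially, and polarization suffices.

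For example, take the six eigenstates of the Pauli matrices as the $\ket{\hat s_i}$. The likelihood of a state with Bloch vector $\mathbf b$ is proportional to $\prod_{j=1}^3(1-b_j^2)$. Its maximum is $1$ over mixed states and $8/27$ over pure states. With $n=6q$ photons, the conjugate states thus give
\begin{equation}
R\ge\frac{(3/2)^{n/2}}{n+1}.
\end{equation}
In contrast, the family of Ref.~\cite{Seron} places all but two of the vectors on the equator of the Bloch sphere. A pure state close to a pole is then as likely as any mixed state up to a factor of order $n$, which explains why that family shows no exponential growth.

\subsection{All four facets of the anomaly can be exponentially large}

Each facet in Ref.~\cite{Unified} is measured by the ratio $\perm(S^A\odot S^B)/\perm(S^A)$, where each Gram matrix describes either a spatial or an internal degree of freedom. By Eq.~\eqref{eq:BS}, none of them can exceed $e^{\gamma n}$. By Proposition~\ref{prop:haar}, all of them reach this rate with $S^B=(S^A)^T$, and matrices of rank two already give $(e/2)^{n-o(n)}$. The latter factor is thus the gain in single-mode bunching that can be obtained by giving time-bin qubits to suitably polarized photons. It is also the factor by which the quantum enhancement of two-mode bunching can surpass that of single-mode bunching, and the gain available from spreading identical photons coherently over two copies of an interferometer.

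Appendix~\ref{app:explicit} gives a deterministic two-mode family that reaches this rate. It also shows that the effect is sizable for moderate $n$. Twelve photons whose polarizations form an icosahedron on the Bloch sphere yield
\begin{equation}
\label{eq:ico}
R\ge\frac{2625}{1024}\approx2.56 .
\end{equation}

\section{CONCLUSION}

We have determined how much partial distinguishability can enhance multimode bunching, at the exponential scale. The enhancement never exceeds $e^{\gamma n}$, even with entanglement, and independent photons in a random interferometer reach the optimal rate. The mechanism is that an internal degree of freedom lets the photons condense into a mode whose spatial part is mixed. This also provides nearly optimal input states, as well as a test that settles, at the exponential scale, the problem of finding a criterion raised in Ref.~\cite{Unified}.

Several questions remain. Our test does not decide whether $R$ can exceed one by a small amount, so it does not give the least number of photons needed for an anomaly. When $r$ is fixed and $d$ is proportional to $n$, we only know that the optimal rate lies between $\gamma_r$ and $\gamma$. Finally, both bunching probabilities are exponentially small in our constructions. For the validation of boson samplers, it would be useful to find the optimal bound on $R$ when $\kappa$ is so large that $\perm(H)$ is of order one.

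\onecolumngrid
\appendix

\section{Derivation of the determinantal bound}
\label{app:lemma}

In this appendix, we prove Lemma~\ref{lem:det}. The photons are treated one after the other, in the spirit of Gurvits's capacity method~\cite{Gurvits}, but here the induction is carried out on an operator inequality. Set $Q_i=t_i\ket{s_i}\bra{s_i}$ and, for $0\le k\le n$,
\begin{equation}
Y_k=Y+\sum_{i=1}^kQ_i,\qquad M_k=\sum_{\sigma\in S_k}Q_{\sigma(1)}\otimes\cdots\otimes Q_{\sigma(k)},
\end{equation}
with $M_0=1$. All the $Y_k$ are positive definite, $Y_n=\openone$, and $M_n=t_1\cdots t_nM$. It is therefore enough to show that
\begin{equation}
\label{eq:induction}
M_k\le b_k\,Y_k^{\otimes k},\qquad b_k=e^{-k}\,\frac{\det Y_k}{\det Y}.
\end{equation}

For $k=0$, both sides are equal to one. Assume that Eq.~\eqref{eq:induction} holds for $k-1$, and sort the terms of $M_k$ according to the position $j$ of $Q_k$. The terms with a given $j$ add up to the tensor product of $Q_k$, acting on the $j$th factor, with $M_{k-1}$, acting on the other factors. Tensoring with $Q_k\ge0$ preserves operator inequalities, so that
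\begin{equation}
\label{eq:T}
M_k\le b_{k-1}T,\qquad T=\sum_{j=1}^kY_{k-1}^{\otimes(j-1)}\otimes Q_k\otimes Y_{k-1}^{\otimes(k-j)} .
\end{equation}
Since $Q_k$ has rank one, there are a unit vector $\ket{w}$ and a number $p>0$ such that
\begin{equation}
Y_k^{-1/2}Q_kY_k^{-1/2}=p\ket{w}\bra{w},\qquad Y_k^{-1/2}Y_{k-1}Y_k^{-1/2}=\openone-p\ket{w}\bra{w}.
\end{equation}
Taking the determinant of the second relation gives $1-p=\det Y_{k-1}/\det Y_k>0$. Complete $\ket{w}$ into an orthonormal basis of $\mathbb{C}^d$. The operator $(Y_k^{-1/2})^{\otimes k}\,T\,(Y_k^{-1/2})^{\otimes k}$ is diagonal in the corresponding product basis. On a basis vector containing $N$ factors $\ket{w}$, its eigenvalue is
\begin{equation}
Np(1-p)^{N-1}\le\frac{Np\,e^{-Np}}{1-p}\le\frac{1}{e(1-p)}=\frac{b_k}{b_{k-1}},
\end{equation}
where we have used $1-p\le e^{-p}$ and $ue^{-u}\le1/e$. Hence $b_{k-1}T\le b_kY_k^{\otimes k}$. Together with Eq.~\eqref{eq:T}, this completes the induction.

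\section{Comparison with indistinguishable photons}
\label{app:perm}

We now prove Proposition~\ref{prop:upper}. To choose the $t_i$, we use the functional of Anari and Ebrahimnejad~\cite{AE},
\begin{equation}
F(X)=\sum_{i=1}^n\ln\bra{s_i}X\ket{s_i}+\ln\det X-\tr X ,
\end{equation}
defined on positive definite $d\times d$ matrices. It tends to $-\infty$ when $\tr X\to\infty$, and also when $\det X\to0$ at bounded trace. It thus has a maximizer $X$, whether or not the $\ket{s_i}$ span $\mathbb{C}^d$. Stationarity gives
\begin{equation}
\sum_{i=1}^n\frac{\ket{s_i}\bra{s_i}}{\bra{s_i}X\ket{s_i}}+X^{-1}=\openone,\qquad \tr X=n+d,
\end{equation}
where the second relation follows from the first by multiplying by $X$ and taking the trace. Lemma~\ref{lem:det} then applies with $1/t_i=\bra{s_i}X\ket{s_i}$ and $Y=X^{-1}$, and it yields
\begin{equation}
\label{eq:MX}
\|M\|\le e^{-n}G,\qquad G=\det X\prod_{i=1}^n\bra{s_i}X\ket{s_i}.
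\end{equation}

It remains to bound $\perm(H)$ from below. The inequality $\perm(H)\ge e^{-\gamma n}e^{-n}G$ is proven in Ref.~\cite{AE}. We need a refinement that depends on $d$, so we give a direct derivation. Wick's formula expresses the permanent as a Gaussian moment~\cite{AGGS},
\begin{equation}
\label{eq:wick}
\perm(H)=\int_{\mathbb{C}^d}\frac{d^{2d}z}{\pi^d}\,e^{-\braket{z}{z}}\prod_{i=1}^n|\braket{s_i}{z}|^2 .
\end{equation}
Substitute $\ket{z}=\sqrt u\,X^{1/2}\ket{x}$, with $u>0$ and $\ket{x}$ a unit vector. The measure becomes $\det X\,u^{d-1}du/\Gamma(d)$ times the uniform distribution of $\ket{x}$. Integrating over $u$, we obtain
\begin{equation}
\label{eq:sphere}
\perm(H)=\frac{\Gamma(n+d)}{\Gamma(d)}\,\det X\;\E_x\frac{\prod_{i}|\bra{s_i}X^{1/2}\ket{x}|^2}{\bra{x}X\ket{x}^{\,n+d}} .
\end{equation}
We apply Jensen's inequality $\E f\ge\exp\E\ln f$. The numerator is evaluated with Eq.~\eqref{eq:logavg}, while the denominator obeys $\E_x\ln\bra{x}X\ket{x}\le\ln(\tr X/d)=\ln[(n+d)/d]$. Therefore,
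\begin{equation}
\label{eq:permX}
\perm(H)\ge\frac{\Gamma(n+d)}{\Gamma(d)}\,\frac{d^{\,d}}{(n+d)^{n+d}}\,e^{-\gamma_dn}\,G .
\end{equation}
(For $d=2$ and $X$ replaced by the identity, the same step gives Etayo's Bombieri-type inequality~\cite{Etayo}.)

Dividing Eq.~\eqref{eq:MX} by Eq.~\eqref{eq:permX} eliminates $G$ and leaves
\begin{equation}
\frac{\|M\|}{\perm(H)}\le\frac{g(n+d)}{g(d)}\,e^{\gamma_dn},\qquad g(y)=\frac{y^ye^{-y}}{\Gamma(y)}=\sqrt{\frac{y}{2\pi}}\;e^{-\mu(y)} .
\end{equation}
Here, $\mu$ is the remainder in Stirling's formula, which is decreasing and satisfies $0<\mu(y)<1/(12y)$. Together with Eq.~\eqref{eq:PM}, this proves Eq.~\eqref{eq:dbound}. Finally, the $\ket{s_i}$ can be embedded in $\mathbb{C}^{d'}$ for any $d'\ge d$ without changing $H$, so Eq.~\eqref{eq:dbound} also holds with $d'$ in place of $d$. Letting $d'\to\infty$ at fixed $n$ gives the bound $e^{\gamma n}$.

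\section{Violation ratio of a Haar-random interferometer}
\label{app:haar}

We prove Proposition~\ref{prop:haar}. Let $\rho=r^{-1}\sum_{k\le r}\ket{k}\bra{k}$ and $\Lambda=\ln D_d$. By Eqs.~\eqref{eq:lowerL} and~\eqref{eq:pure}, the conjugate states satisfy
\begin{equation}
\label{eq:Rsplit}
\ln R\ge\ln L(\rho)-\ln L_1-\Lambda .
\end{equation}
Each column of $U$ is a uniformly random unit vector in $\mathbb{C}^m$. Hence $\sum_{k\le r}|U_{k,i}|^2$ follows a beta distribution with parameters $r$ and $m-r$ (it equals one if $r=m$), and its mean logarithm is $\psi(r)-\psi(m)$. It follows that
\begin{equation}
\label{eq:Emixed}
\E_U\ln L(\rho)=n\,[\gamma_r-\gamma-\psi(m)].
\end{equation}

To control $L_1$, we first bound this maximum by a fractional moment, using a standard subharmonicity argument. Let $0<\theta\le1$ and $f(x)=\prod_i\braket{s_i}{x}$, and let $\ket{x_0}$ be a unit vector with $|f(x_0)|^2=L_1$. Decompose a unit vector as $\ket{x}=\xi\ket{x_0}+\ket{x_\perp}$, with $\braket{x_0}{x_\perp}=0$. The function $\zeta\mapsto|f(\xi x_0+\zeta x_\perp)|^{2\theta}$ is subharmonic, being a positive power of the modulus of a polynomial. Its average over $|\zeta|=1$ is thus at least its value at $\zeta=0$, which is $|\xi|^{2\theta n}L_1^\theta$. Since the uniform distribution of $\ket{x}$ is invariant under a change of the phase of $\ket{x_\perp}$,
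\begin{equation}
\label{eq:nikolskii}
\E_x|f(x)|^{2\theta}\ge L_1^\theta\,\E_x|\xi|^{2\theta n}=L_1^\theta\prod_{j=1}^{d-1}\frac{j}{j+\theta n}\ge\frac{L_1^\theta}{D_d}.
\end{equation}

Next, we fix $\ket{x}$ and average over $U$. The numbers $\braket{s_i}{x}$ are the first $n$ components of $U^\dagger\ket{x}$, which is a uniformly random unit vector in $\mathbb{C}^m$. The squared moduli of its components follow the flat Dirichlet distribution, so that
\begin{equation}
\label{eq:dirichlet}
\E_U|f(x)|^{2\theta}=\frac{\Gamma(1+\theta)^n\,\Gamma(m)}{\Gamma(m+\theta n)}\le\exp\Big[-\theta n\big(\gamma+\psi(m)\big)+\frac{\pi^2}{12}\theta^2n\Big].
\end{equation}
We have used $\ln\Gamma(m+\theta n)\ge\ln\Gamma(m)+\theta n\,\psi(m)$, which holds by convexity, and $\ln\Gamma(1+\theta)\le-\gamma\theta+\pi^2\theta^2/12$, which holds because $\psi(1)=-\gamma$ and $\psi'\le\pi^2/6$ on $[1,\infty)$. Combining Eqs.~\eqref{eq:nikolskii} and~\eqref{eq:dirichlet} with Jensen's inequality gives
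\begin{equation}
\label{eq:Epure}
\E_U\ln L_1\le\frac1\theta\ln\E_UL_1^\theta\le-n\,[\gamma+\psi(m)]+\frac{\pi^2}{12}\theta n+\frac{\Lambda}{\theta}.
\end{equation}
The dependence on $m$ cancels when Eqs.~\eqref{eq:Emixed} and~\eqref{eq:Epure} are inserted in Eq.~\eqref{eq:Rsplit}. Choosing $\theta=\sqrt{\Lambda/n}\le1$ and using $\Lambda\le\sqrt{n\Lambda}$, we arrive at
\begin{equation}
\E_U\ln R\ge\gamma_rn-\Big(2+\frac{\pi^2}{12}\Big)\sqrt{n\Lambda},
\end{equation}
which implies Eq.~\eqref{eq:haar}.

If $d=o(n)$, then $\Lambda=o(n)$. Moreover, Eq.~\eqref{eq:upperall} provides a sequence $\delta_n=o(n)$, independent of $m$ and $U$, such that the random variable $Z=\gamma_rn+\delta_n-\ln R$ is nonnegative. Its mean is at most $\delta_n+3\sqrt{n\Lambda}=o(n)$, so Markov's inequality shows that $Z/n$ tends to zero in probability, uniformly in $m$.

\section{Explicit two-mode constructions}
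\label{app:explicit}

Both constructions below use unit vectors $\ket{\hat s_i}\in\mathbb{C}^2$ with $\sum_i\ket{\hat s_i}\bra{\hat s_i}=\frac n2\openone$. The columns $\ket{s_i}=\sqrt{2/n}\,\ket{\hat s_i}$ then form two orthonormal rows, which can be completed into an $n$-mode interferometer. The polarization of the $i$th photon is the complex conjugate of $\ket{\hat s_i}$. Eq.~\eqref{eq:lowerL} with $\rho=\openone/2$ gives
\begin{equation}
\label{eq:frame}
P_\kappa\ge\frac{n!}{n^n},\qquad R\ge\frac{n!}{2^n\perm(S^\kappa)} .
\end{equation}

\emph{Twelve photons.} Let $\omega=e^{2\pi\mathrm{i}/5}$ and $p=(1+1/\sqrt5)/2$. The vertices of an icosahedron correspond to $\ket{1}$, $\ket{2}$, and the five orthogonal pairs
\begin{equation}
\sqrt p\,\ket{1}+\omega^l\sqrt{1-p}\,\ket{2},\qquad\sqrt{1-p}\,\ket{1}-\omega^l\sqrt p\,\ket{2},\qquad l=1,\dots,5 .
\end{equation}
Since $p(1-p)=1/5$ and $p^5-(1-p)^5=11\times5^{-5/2}$, we have
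\begin{equation}
\prod_{i=1}^{12}\braket{\hat s_i}{z}=5^{-5/2}\,z_1z_2\,\big(z_1^{10}-11z_1^5z_2^5-z_2^{10}\big).
\end{equation}
The monomials $z_1^jz_2^k$ are orthogonal for the Gaussian measure of Eq.~\eqref{eq:wick} and have squared norm $j!\,k!$. Hence
\begin{equation}
\perm(S^\kappa)=\frac{2\times11!+121\times(6!)^2}{5^5}=\frac{228096}{5},
\end{equation}
and Eq.~\eqref{eq:frame} yields Eq.~\eqref{eq:ico}. The bunching probability rises from $\perm(S^\kappa)/6^{12}\approx2.10\times10^{-5}$ for indistinguishable photons to at least $12!/12^{12}\approx5.37\times10^{-5}$.

\emph{A family with the optimal rate.} Let $n=q^2$ with $q\ge2$, $\omega=e^{2\pi\mathrm{i}/q}$, and $p_j=(j-\frac12)/q$. We place $q$ points on each of $q$ parallels of the Bloch sphere,
\begin{equation}
\ket{\hat s_{j,l}}=\sqrt{p_j}\,\ket{1}+\omega^l\sqrt{1-p_j}\,\ket{2},\qquad j,l=1,\dots,q .
\end{equation}
For a unit vector $\ket{x}$ with $u=|x_1|^2$, define $h(p)=\ln\max\{pu,(1-p)(1-u)\}$. The identity $\prod_l(a+\omega^{-l}b)=a^q-(-b)^q$ shows that
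\begin{equation}
\prod_{l=1}^q|\braket{\hat s_{j,l}}{x}|^2\le4\,e^{q\,h(p_j)} .
\end{equation}
Splitting the integral at $p=1-u$, one finds $\int_0^1h(p)\,dp=-1$ for every $u$. To compare the sum over $j$ with this integral, let $I_j$ be the interval of length $1/q$ centered at $p_j$, and let $\epsilon_j=\ln p_j-q\int_{I_j}\ln p\,dp$, which is nonnegative by concavity. On $I_j$, the function $h$ dominates whichever of its two branches attains the maximum at $p_j$. Therefore,
\begin{equation}
h(p_j)\le q\int_{I_j}h(p)\,dp+\epsilon_j+\epsilon_{q+1-j},\qquad\sum_{j=1}^q\epsilon_j=q+\ln\frac{(2q)!}{4^q\,q!\,q^q}=\frac{\ln2}{2}+\mu(2q)-\mu(q)\le\frac{\ln2}{2},
\end{equation}
with $\mu$ as in Appendix~\ref{app:perm}. It follows that $\sum_jh(p_j)\le-q+\ln2$, so that $\prod_{j,l}|\braket{\hat s_{j,l}}{x}|^2\le8^qe^{-n}$ for every $\ket{x}$. Applied to the normalized vectors, Eq.~\eqref{eq:pure} gives $\perm(S^\kappa)\le(n+1)!\,8^qe^{-n}$. We conclude from Eq.~\eqref{eq:frame} that
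\begin{equation}
R\ge\frac{(e/2)^n}{(n+1)\,8^{\sqrt n}},
\end{equation}
which matches the upper bound of Eq.~\eqref{eq:dbound} for $d=2$ up to a subexponential factor.

\end{document}
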